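\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\ua}{u_\alpha}
\newcommand{\pa}{\phi_\alpha}
\newcommand{\dv}{\operatorname{div}}

\title[Optimal potentials and weights in the $C^0$-theory]{Optimal potentials and optimal weights in the $C^0$-theory for sign-changing solutions of critical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the pointwise blow-up theory for finite-energy, possibly sign-changing, solutions of $\Delta_g u+h_\al u=|u|^{2^*-2}u$ on a closed manifold in two ways. First, we identify the convergence of the potentials that it requires. Uniform convergence of $(\Delta_g+h_\al+A)^{-1}1$ is sufficient, and for positive solutions with a coercive limiting operator it is also necessary. Second, for potentials bounded in $L^s$, $s>n/2$, we determine the local size of the solutions from above and from below, and we describe them up to an error that is small with respect to this size rather than to a sum of positive bubbles. As an application, the energy controls vanishing orders and the measure of nodal sets.
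\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{Pointwise estimates along blowing-up sequences}

In this paper $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge3$, $\Delta_g=-\dv_g\nabla$ and $2^*=\frac{2n}{n-2}$. We study sequences of non-zero, possibly sign-changing, solutions $\ua\in H^1(M)$ of
\begin{equation}\label{eq}
\Delta_g\ua+h_\al\ua=|\ua|^{2^*-2}\ua .
\end{equation}
We fix $s\in(\frac n2,n)$ and assume that each potential lies in $L^s(M)$, so that $\ua\in W^{2,s}(M)\subset C^0(M)$. No uniform bound on $h_\al$ is understood.

Let $h\in L^s(M)$. By a \emph{Struwe decomposition} of $(\ua)_\al$ we mean a relation
\begin{equation}\label{struwe}
\ua=u_0+\sum_{i=1}^kV_{i,\al}+o(1)\quad\text{in }L^{2^*}(M),\qquad k\ge0 .
\end{equation}
Here $u_0$ solves \eqref{eq} with potential $h$. The bubble $V_{i,\al}$, defined in \eqref{Via}, has centre $x_{i,\al}$ and scale $\mu_{i,\al}\to0$, and is modelled on a non-zero solution $V_i\in D^{1,2}(\R^n)$ of $\Delta_\xi V=|V|^{2^*-2}V$, where $\xi$ is the Euclidean metric. We also require that
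\begin{equation}\label{structure}
\frac{\mu_{i,\al}}{\mu_{j,\al}}+\frac{\mu_{j,\al}}{\mu_{i,\al}}+\frac{d_g(x_{i,\al},x_{j,\al})^2}{\mu_{i,\al}\mu_{j,\al}}\to+\infty\quad\text{for }i\ne j .
\end{equation}
We set
\[
\theta_{i,\al}=\mu_{i,\al}+d_g(x_{i,\al},\cdot),\qquad \theta_\al=\min_i\theta_{i,\al},\qquad B_{i,\al}=\mu_{i,\al}^{\frac{n-2}2}\theta_{i,\al}^{2-n},
\]
so that $B_{i,\al}$ is comparable to the standard positive bubble.

Premoselli \cite[Theorem 1.1]{Pre} proved the following. If $h_\al\to h$ in $L^\infty(M)$ and $(\ua)_\al$ is bounded in $H^1(M)$, then along a subsequence the remainder in Struwe's decomposition is $o(b+\sum_iB_{i,\al})$ uniformly in $M$. Here $b=0$ if $u_0\equiv0$ and $\ker(\Delta_g+h)=\{0\}$, and $b=1$ otherwise. We improve both the hypothesis and the conclusion of this theorem.

\medskip

Our hypothesis on the potentials is the following resolvent condition:
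\begin{equation}\label{R}\tag{R}
\begin{gathered}
\text{for some $A\ge0$ such that $\Delta_g+h+A$ is coercive, there are $\pa\in W^{2,s}(M)$ with}\\
(\Delta_g+h_\al+A)\pa=1\quad\text{and}\quad\pa\to\phi:=(\Delta_g+h+A)^{-1}1\ \text{ in }C^0(M).
\end{gathered}
\end{equation}
It holds if $h_\al\rightharpoonup h$ weakly in $L^s(M)$, or if $h_\al\to h$ in the Kato norm (Lemma \ref{suff}). It implies no bound on $h_\al$, even in $L^1(M)$: take $h=1$, $A=0$ and $h_\al=(1-\Delta_g\pa)/\pa$, for any smooth functions $\pa$ converging uniformly to $1$.

\begin{theo}\label{thA}
Assume \eqref{R}, and let $(\ua)_\al$ be a sequence of solutions of \eqref{eq} that is bounded in $L^{2^*}(M)$. Then a subsequence has a Struwe decomposition, and every Struwe decomposition satisfies
\begin{equation}\label{C0}
\ua=u_0+\zeta_\al+\sum_{i=1}^kV_{i,\al}+o\Big(\|u_0+\zeta_\al\|_{L^\infty}+\sum_{i=1}^kB_{i,\al}\Big)
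\end{equation}
uniformly in $M$. Here $\zeta_\al\to0$ is the $L^2$-projection of $\ua-u_0$ onto $\ker(\Delta_g+h)$.
\end{theo}

This contains the theorem of \cite{Pre}. Condition \eqref{R} is optimal, since it is forced by a single sequence of positive solutions satisfying \eqref{C0}:

\begin{theo}\label{thB}
Assume that $\Delta_g+h$ is coercive, and let $h_\al\in L^s(M)$ be arbitrary. If a sequence of positive solutions of \eqref{eq} has a Struwe decomposition satisfying \eqref{C0}, then \eqref{R} holds with $A=0$, for large $\al$.
\end{theo}

We now turn to the conclusion. For positive solutions the weight in \eqref{C0} is comparable to $\ua$, so \eqref{C0} gives an equivalent of $\ua$ everywhere. This is not so for sign-changing solutions. A bubble may decay faster than $|x|^{2-n}$, it may sit on the nodal set of another profile, and the tails of several bubbles may cancel. Then \eqref{C0} only says that $\ua$ is negligible with respect to the weight, and this may happen on most of $M$ (Remark \ref{example}). Our next result describes $\ua$ in these regions as well.

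The balls $B_g(x_{i,\al},\mu_{i,\al})$, the balls in which they cluster (\emph{ghosts}) and $M$ itself (the \emph{root}, of radius $1$) are the vertices of a finite tree, defined in Section \ref{sec:tree}. A vertex $v$ other than the root has a centre $y_{v,\al}$, a radius $\rho_{v,\al}$ and a parent $v'$. Its \emph{neck} is the region $\rho_{v,\al}\ll d_g(y_{v,\al},\cdot)\ll\rho_{v',\al}$. Removing the necks from $M$ leaves one \emph{body} for each vertex. A \emph{Laurent polynomial} is a finite sum $P=\sum_\ell P_\ell$ of harmonic functions in $\R^n\setminus\{0\}$, where $P_\ell$ is homogeneous of degree $\ell\in\mathbb Z$.

\begin{theo}\label{thC}
Assume that $h_\al\rightharpoonup h$ weakly in $L^s(M)$, and let $(\ua)_\al$ be a sequence of solutions of \eqref{eq} with a Struwe decomposition in which $k\ge1$. Up to a subsequence, there are integers $e_1,\dots,e_L$, indices $i_1,\dots,i_L$ and positive numbers $c_\al,t_{j,\al}$ such that the following holds, for large $\al$, with
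\begin{equation}\label{weight}
w_\al(x)=c_\al\prod_{j=1}^L\big(t_{j,\al}+d_g(x_{i_j,\al},x)\big)^{e_j}.
\end{equation}
\begin{enumerate}
\item[(i)] For each $\eta\in(0,\frac12]$ there is $C_\eta$ such that, for all $x\in M$,
\[
C_\eta^{-1}w_\al(x)\le\sup_{B_g(x,\eta\theta_\al(x))}|\ua|\le C_\eta w_\al(x).
\]
\item[(ii)] On the body of each vertex $v$, after rescaling and normalisation, $\ua$ converges locally uniformly to a non-zero profile $\Phi_v$. At a bubble it is $V_i$. At a ghost it is a finite sum of translates of Laurent polynomials. At the root it is $u_0$ if $u_0\not\equiv0$, and otherwise a solution of $(\Delta_g+h)\Phi=0$ with finitely many poles of finite order.
\item[(iii)] Let $\tau=2-\frac ns$. There are $C,R>0$ and, for each neck, Laurent polynomials $P_{v,\al}$ such that for $R\rho_{v,\al}\le r=d_g(y_{v,\al},x)\le\rho_{v',\al}/R$,
\[
\big|\ua(x)-P_{v,\al}(\exp_{y_{v,\al}}^{-1}x)\big|\le C\Big[\Big(\frac{\rho_{v,\al}}r\Big)^\tau+\Big(\frac r{\rho_{v',\al}}\Big)^\tau\Big]w_\al(x).
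\]
The degrees in $P_{v,\al}$ range from the order of $\Phi_v$ at infinity to the order of $\Phi_{v'}$ at the point where $v$ is attached.
\end{enumerate}
In particular, the function $U_\al$ obtained by patching together the profiles and the Laurent polynomials satisfies $(\ua-U_\al)/w_\al\to0$ in $L^\infty(M)$.
\end{theo}

The order of a profile is the degree of its leading homogeneous term. By (i), the weight $w_\al$ is the actual local size of $\ua$, so the error is relative everywhere, as it is for positive solutions. No non-degeneracy is assumed. The bound in $L^s(M)$ is used only for the product formula and for (iii). Part (ii) and the Harnack-type inequality contained in (i) hold under \eqref{R} alone (Propositions \ref{profiles} and \ref{harnack}). They give the following \emph{a priori} estimate on a set of solutions that is not compact in general.

\begin{corol}\label{nodal}
For every $E>0$ there is $C=C(M,g,E)$ with the following property. Let $u\not\equiv0$ solve $\Delta_gu+hu=|u|^{2^*-2}u$, with $\|h\|_{L^\infty}+\|u\|_{L^{2^*}}\le E$. Then $u$ vanishes to order at most $C$ at each point, and
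\[
\mathcal H^{n-1}\big(\{u=0\}\cap B_g(x,r)\big)\le Cr^{n-1}\quad\text{for all }x\in M,\ r>0 .
\]
\end{corol}

For \emph{positive} solutions, the $C^0$-theory is due to Druet, Hebey and Robert \cite{DHR}, and it underlies the compactness results of Druet \cite{Druet}.

For \emph{sign-changing} solutions the closest result is that of Premoselli \cite{Pre}, which was applied to stability questions in \cite{PV}. Versions of it have since been obtained for one bubble and asymptotically critical exponents by Premoselli and Robert \cite{PR}, for low energies in domains by Cheikh Ali and Premoselli \cite{CAP}, and for polyharmonic equations in domains by Carletti and Premoselli \cite{CP}. The last paper also describes work of Robert on higher-order equations on closed manifolds. To our knowledge, all these results assume at least uniform convergence of the potentials, and measure the solution against positive bubbles. The role of rapidly decaying bubbles is pointed out in \cite{PR}. Expansions in necks and the analysis of ghost bubbles have counterparts for harmonic maps of surfaces, due to Yin \cite{Yin1,Yin2}.

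\subsection{Strategy of proof and organisation of the paper}

In contrast with \cite{Pre}, we do not linearise \eqref{eq} at the bubbles. In Section \ref{sec:prelim} we conjugate the operator by $\pa$, which is the landscape function of Filoche and Mayboroda \cite{FM}. This shows that \eqref{R} makes the Green's functions converge in ratio. Section \ref{sec:nonlinear} proves Theorems \ref{thA} and \ref{thB}. The upper bound there combines an iteration in the manner of Brezis and Kato \cite{BK}, the use of two Lebesgue exponents as in Devillanova and Solimini \cite{DS}, and the $3G$ inequality of potential theory (see \cite{CFZ}). Section \ref{sec:linear} contains two linear lemmas on long annuli. One is a form of Simon's three-annulus lemma \cite{Simon}, and the other adapts Levinson's method of asymptotic integration \cite{Lev}. In Section \ref{sec:tree} we propagate unique continuation through the bubble-tree, from the leaves to the root and back, and prove Theorem \ref{thC} and Corollary \ref{nodal}. Two integral estimates are deferred to the Appendix.

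\section{Preliminary material}\label{sec:prelim}

We write $p=2^*-1$, $\kappa=\frac{n-2}2$, $f(t)=|t|^{p-1}t$ and $c_n^{-1}=(n-2)|\mathbb S^{n-1}|$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds for large $\al$, with constants independent of $\al$ and of the point. For functions, $o(\cdot)$ is uniform. We often omit the index $\al$, and we use the same letter for a kernel and for its integral operator. The Riesz potential and the Kato norm are
\[
Iq(x)=\int_Md_g(x,\cdot)^{2-n}q\,dv_g,\qquad\|q\|_K=\sup_MI|q| .
\]

\subsection{Green's functions}

Let $L=\Delta_g+q$ with $q\in L^s(M)$, and let $\varphi\in W^{2,s}(M)$ be positive. Multiplication by $\varphi$ is an automorphism of $H^1(M)$, and
\begin{equation}\label{conj}
\varphi L(\varphi\psi)=-\dv_g(\varphi^2\nabla\psi)+(\varphi L\varphi)\psi .
\end{equation}
In this subsection we only assume that $(\Delta_g+h_\al+A)\pa=1$ and $\pa\asymp1$. By \eqref{conj}, $\Delta_g+h_\al+A$ is coercive and its Green's function is
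\begin{equation}\label{GGamma}
G_\al(x,y)=\pa(x)\pa(y)\Gamma_\al(x,y),
\end{equation}
where $\Gamma_\al$ is the symmetric Green's function of the uniformly elliptic operator $-\dv_g(\pa^2\nabla\,\cdot)+\pa$. By the De Giorgi--Nash--Moser theory (see \cite{SC} for manifolds) there is $\beta_0>0$ such that
\begin{equation}\label{DGN}
\Gamma_\al(x,y)\asymp d_g(x,y)^{2-n},\qquad\Big|\frac{\Gamma_\al(x',y)}{\Gamma_\al(x,y)}-1\Big|\lesssim\Big(\frac{d_g(x,x')}{d_g(x,y)}\Big)^{\beta_0}
\end{equation}
whenever $d_g(x,x')\le\frac12d_g(x,y)$. The function $\phi$ in \eqref{R} is positive by the maximum principle. All this therefore applies to the constant sequence $(h,\phi)$, for which we write $G$ and $\Gamma$.

\begin{lemma}\label{green}
\textup{(i)} If $r_\al=d_g(x_\al,y_\al)\to0$ and $\pa(\exp_{y_\al}(r_\al\cdot))$ converges a.e.\ to a constant $c$, then $r_\al^{n-2}\Gamma_\al(x_\al,y_\al)\to c_nc^{-2}$.

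\textup{(ii)} If \eqref{R} holds, then $G_\al/G\to1$ uniformly on $\{x\ne y\}$.
\end{lemma}

\begin{proof}
(i) Along a subsequence, $r_\al^{n-2}\Gamma_\al(\exp_{y_\al}(r_\al z),y_\al)$ converges locally uniformly, and weakly in $H^1_{loc}$, in $\R^n\setminus\{0\}$. The limit is harmonic and $O(|z|^{2-n})$, so it equals $c'|z|^{2-n}$. Testing the rescaled equation against a cut-off function equal to $1$ near the origin gives $c^2c'=c_n$.

(ii) Along sequences with $d_g(x_\al,y_\al)\to0$, apply (i) to $\Gamma_\al$ and to $\Gamma$. Away from the diagonal the $\Gamma_\al$ are equicontinuous. Their only possible limit is $\Gamma$, because the uniform convergence of the coefficients gives $\Gamma_\al q\to\Gamma q$ in $H^1(M)$ for each $q\in C^0(M)$.
\end{proof}

\subsection{Riemannian bubbles}

Let $\Pi$ be the $L^2$-projection onto $\ker(\Delta_g+h)$. Let $G_h$ be the inverse of $\Delta_g+h$ on the orthogonal complement of this kernel, extended by zero. Iterating $G_h=G(1-\Pi)+AGG_h$ gives
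\[
G_h=\sum_{j=0}^{2m-1}A^jG^{j+1}(1-\Pi)+A^{2m}G^mG_hG^m ,
\]
and the last term has a continuous kernel for large $m$. By Giraud's lemma and Lemma \ref{green}(i), the function $F=c_n^{-1}d_g^{\,n-2}G_h$ thus extends continuously to $M\times M$, with value $1$ on the diagonal.

We recall from \cite[Lemma 2.1]{Pre} and its proof that the Kelvin transform of $V_i$ is again a finite-energy solution, and that
\begin{equation}\label{decay}
|V_i(z)|\le C(1+|z|)^{2-n},\qquad\lambda_i:=\lim_{|z|\to\infty}|z|^{n-2}V_i(z)=c_n\int_{\R^n}f(V_i)\,dz .
\end{equation}
Let $\chi$ be a cut-off function equal to $1$ near $0$ and supported below the injectivity radius. With $d=d_g(x_{i,\al},x)$ we set
\begin{equation}\label{Via}
\begin{aligned}
\tilde V_{i,\al}(x)&=\chi(d)\,\mu_{i,\al}^{-\kappa}V_i\big(\mu_{i,\al}^{-1}\exp_{x_{i,\al}}^{-1}x\big),\\
V_{i,\al}(x)&=F(x_{i,\al},x)\big[\tilde V_{i,\al}(x)+(1-\chi(d))\lambda_i\mu_{i,\al}^\kappa d^{2-n}\big].
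\end{aligned}
\end{equation}
Both functions are $O(B_{i,\al})$, and their difference is $o(1+B_{i,\al})$. They are therefore interchangeable in \eqref{struwe}. The bubble used in \cite{Pre} is $V_{i,\al}$ if the kernel is trivial and $\tilde V_{i,\al}$ otherwise, so \eqref{C0} implies the estimate of \cite{Pre} in both cases.

\subsection{Condition \eqref{R} and Struwe decompositions}

\begin{lemma}\label{suff}
If $h_\al\rightharpoonup h$ weakly in $L^s(M)$, or if $\|h_\al-h\|_K\to0$, then \eqref{R} holds for large $\al$.
\end{lemma}

\begin{proof}
Fix $A$ large, and define $T_\al\psi=G((h_\al-h)\psi)$ on $C^0(M)$. In the second case $\|T_\al\|\to0$. In the first case we use that $G:L^s\to C^0$ is compact. Hence $T_\al\to0$ strongly, and all the $T_\al$ map the unit ball into one compact set, so that $\|T_\al^2\|\to0$. In both cases $\pa=(1-T_\al^2)^{-1}(\phi-T_\al\phi)$ converges to $\phi$ and solves $\pa+T_\al\pa=\phi$, which is the equation in \eqref{R}.
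\end{proof}

Assume \eqref{R}, and let $(\ua)_\al$ be as in Theorem \ref{thA}. We have $\ua=G_\al(f(\ua)+A\ua)$, and we let $\tilde u_\al=G(f(\ua)+A\ua)$. By \eqref{DGN} and Lemma \ref{green},
\begin{gather}
|\ua|\lesssim I(|\ua|^p+|\ua|),\qquad|\ua-\tilde u_\al|\le o(1)\,I(|\ua|^p+|\ua|),\label{rep}\\
(\Delta_g+h)\tilde u_\al=f(\ua)+A(\ua-\tilde u_\al).\label{eqtilde}
\end{gather}
The Hardy--Littlewood--Sobolev inequality gives $\ua-\tilde u_\al\to0$ in $L^{2^*}(M)$. Thus $(\tilde u_\al)_\al$ is bounded in $H^1(M)$ and $(\Delta_g+h)\tilde u_\al-f(\tilde u_\al)\to0$ in $H^{-1}(M)$. By Struwe's theorem \cite{Struwe}, a subsequence of such a Palais--Smale sequence equals $u_0+\sum_i\tilde V_{i,\al}+o(1)$ in $H^1(M)$, with \eqref{structure}. We refer to \cite{DHR,Maz} for manifolds and to \cite{Sol} for \eqref{structure}. The potential enters that theorem only through the compactness of multiplication by $h$ from $H^1$ to $H^{-1}$, which holds for $h\in L^s(M)$. This proves the first assertion of Theorem \ref{thA}.

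\section{Nonlinear estimates and proof of Theorems \ref{thA} and \ref{thB}}\label{sec:nonlinear}

In this section and in the Appendix we put $B_0=1$, $\mu_0=1$ and $S=\sum_{i=0}^kB_i$. The exponents $t_\pm$ and the norms $N_\mu$ are those of Lemma \ref{kato}.

\subsection{Proof of Theorem \ref{thA}}

\begin{prop}\label{upper}
Under \eqref{R} and \eqref{struwe}, we have $|\ua|\lesssim W:=\|\ua\|_{L^1}+\sum_{i=1}^kB_i$.
\end{prop}

\begin{proof}
Let $\varrho=\ua-u_0-\sum_i\tilde V_{i,\al}$, so that $\|\varrho\|_{L^{2^*}}\to0$.

\textbf{Step 1: $|\ua|\lesssim S$.} Since $|\ua-\varrho|\le CS$, at each point either $|\ua|\le2CS$ or $|\ua|\le2|\varrho|$. Hence
\[
|\ua|^p+|\ua|\lesssim1+|\ua|^p\lesssim S^p+|\varrho|^{p-1}|\ua| .
\]
By \eqref{rep} and \eqref{IW} there is $C_1$ such that
\[
|\ua|\le C_1S+T|\ua|,\qquad T\psi:=C_1I(|\varrho|^{p-1}\psi).
\]
The operator $T$ preserves positivity. By the H\"older and Hardy--Littlewood--Sobolev inequalities its norm on $L^{t_\pm}(M)$ is $O(\|\varrho\|_{L^{2^*}}^{p-1})=o(1)$. Iterating, we get
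\[
|\ua|\le C_1S+C_1\sum_{i=0}^k\psi_i,\qquad\psi_i=\sum_{j\ge1}T^jB_i,\qquad N_{\mu_i}(\psi_i)\to0 .
\]
Let $q=|\ua|^{p-1}\mathbf 1_{\{|\ua|>2C_1S\}}$. Then $q\lesssim\sum_i\psi_i^{p-1}$, so $\|q\|_K\to0$ by Lemma \ref{kato}(ii). Moreover $|\ua|^p+|\ua|\lesssim S^p+q|\ua|$. By \eqref{rep} and Lemma \ref{kato}(i), the finite number $m=\|\ua/S\|_{L^\infty}$ satisfies $m\le C+o(1)m$. It is therefore bounded.

\textbf{Step 2: conclusion.} If $u_0\not\equiv0$ then $W\asymp S$, and we are done. If $u_0\equiv0$ then $|\ua-\varrho|\lesssim W$, so $|\ua|^p\lesssim W^p+|\varrho|^{p-1}|\ua|$. Step 1 and Lemma \ref{kato}(iii) give $\||\varrho|^{p-1}\|_K\to0$. Let now $m=\|\ua/W\|_{L^\infty}$ and $0<\delta<1$. Splitting the integral at distance $\delta$, and using Lemma \ref{kato}(i) for the indicator function of a ball, we get
\[
I|\ua|\lesssim\delta^2mW+\delta^{2-n}\|\ua\|_{L^1}.
\]
So \eqref{rep} yields $m\le C\delta^{2-n}+(C\delta^2+o(1))m$. It remains to fix $\delta$ small.
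\end{proof}

The next lemma does not use \eqref{R}.

\begin{lemma}\label{Gf}
Assume \eqref{struwe}, and that $|\ua|+|u_0|\lesssim W=b_\al+\sum_{i=1}^kB_i$ with $b_\al\ge0$ bounded. Then $G_hf(\ua)=u_0-\Pi u_0+\sum_iV_{i,\al}+o(W)$.
\end{lemma}

\begin{proof}
Let $e=f(\ua)-f(u_0)-\sum_if(\tilde V_{i,\al})$. By \eqref{structure}, $B_i^{p-1}B_j\to0$ in $L^{2n/(n+2)}(M)$ for $0\le i\ne j\le k$. With \eqref{struwe} this shows that $e\to0$ in the same space. Since $|e|\lesssim W^p$, the function $q=|e|/W$ satisfies $q\lesssim|e|^{(p-1)/p}\lesssim S^{p-1}$, and it tends to $0$ in $L^{n/2}(M)$. Lemma \ref{kato} gives $I|e|=I(qW)=o(W)$. We conclude with $G_hf(u_0)=u_0-\Pi u_0$ and Lemma \ref{GV}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thA}]
Let $W$ be as in Proposition \ref{upper}. By \eqref{rep} and \eqref{IW}, $\ua-\tilde u_\al=o(W)$. Since $\|W\|_{L^1}\lesssim IW\lesssim W$, the operators $\Pi$ and $G_h$ preserve the class $o(W)$. Equation \eqref{eqtilde} and Lemma \ref{Gf} then give
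\[
\ua=\Pi\ua+G_hf(\ua)+o(W)=u_0+\zeta_\al+\sum_iV_{i,\al}+o(W).
\]
Here $\zeta_\al\to0$ because $\ua\to u_0$ in $L^1(M)$. Taking $L^1$ norms and absorbing the error, we get $\|\ua\|_{L^1}\lesssim\|u_0+\zeta_\al\|_{L^\infty}+\sum_{i\ge1}\mu_i^\kappa$. As $\mu_i^\kappa\lesssim B_i$, this proves \eqref{C0}.
\end{proof}

\subsection{Proof of Theorem \ref{thB}}

We take $A=0$, so that $G_h=G>0$ and $\zeta_\al=0$. The functions $u_0$ and $V_i$ are weak limits of positive functions. Hence $u_0=Gf(u_0)$ is zero or positive, $V_i>0$ and $\lambda_i>0$. By \eqref{C0},
\[
\ua\asymp W:=\|u_0\|_{L^\infty}+\sum_{i=1}^kB_i .
\]
Let $\nu=\ua^p$. By \eqref{C0} and Lemma \ref{Gf}, $G\nu=(1+o(1))\ua$.

\medskip
\textbf{Step 1: a continuity argument.} For $t\in[0,1]$ let
\[
u^t=(1-t)G\nu+t\ua,\qquad h^t=\frac{(1-t)h\,G\nu+th_\al\ua}{u^t}.
\]
Then $(\Delta_g+h^t)u^t=\nu>0$, so $\Delta_g+h^t$ is coercive by \eqref{conj}. The function $\phi^t=(\Delta_g+h^t)^{-1}1$ depends continuously on $t$ in $C^0(M)$, and $\phi^0=\phi$. We must show that $\phi^1\to\phi$. If this fails, there are a subsequence, a number $0<\delta\le\frac12\min\phi$, times $t_\al$ and points $y_\al$ such that $\pa:=\phi^{t_\al}$ satisfies
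\begin{equation}\label{absurd}
\|\pa-\phi\|_{L^\infty}=|\pa(y_\al)-\phi(y_\al)|=\delta .
\end{equation}
In particular $\pa\asymp1$. So \eqref{GGamma}, \eqref{DGN} and Lemma \ref{green}(i) apply to the Green's function $G_\al$ of $\Delta_g+h^{t_\al}$, and
\begin{equation}\label{same}
u^*:=u^{t_\al}=G_\al\nu=(1+o(1))G\nu .
\end{equation}

\textbf{Step 2: the limits of $\pa$ at a given scale.} Let $r_\al\to0$. After extraction, let $\Sigma$ be the set of finite limits of $r_\al^{-1}\exp_{y_\al}^{-1}x_{i,\al}$, over the indices $i$ with $\mu_i=o(r_\al)$. We use hats for composition with $\exp_{y_\al}(r_\al\cdot)$. We claim that a subsequence of $\hat\phi_\al$ converges to a constant, locally uniformly in $\R^n\setminus\Sigma$.

On a compact subset of $\R^n\setminus\Sigma$ we have $\hat\theta_i\gtrsim r_\al$ for all $i$. Hence $q_\al=r_\al^2\hat\nu/\hat u^*$ is bounded there. Also $H_\al=\hat u^*/\hat u^*(z_0)\asymp1$ there, where $z_0\notin\Sigma$ is fixed. Up to a subsequence, $q_\al\rightharpoonup q$ weakly-$*$. By \eqref{same} and elliptic estimates for $G\nu$, we may assume that $H_\al$ converges locally uniformly to some $H>0$ with $\Delta_\xi H=qH$. By \eqref{conj}, $\psi_\al=\hat\phi_\al/H_\al$ solves
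\[
-\dv(H_\al^2\nabla\psi_\al)+q_\al H_\al^2\psi_\al=r_\al^2H_\al
\]
in the rescaled metric. So a subsequence converges, locally uniformly and weakly in $H^1_{loc}$, to a solution of $-\dv(H^2\nabla\psi)+qH^2\psi=0$. By \eqref{conj} again, $H\psi=\lim\hat\phi_\al$ is harmonic in $\R^n\setminus\Sigma$. Being bounded, it is constant. This proves the claim.

Without rescaling, the same argument shows that each limit of $\pa$ away from the concentration points is a bounded solution of $(\Delta_g+h)\varphi=1$. Its singularities are removable. Hence $\pa\to\phi$ locally uniformly away from these points.

Let $\bar\phi(r)$ be the mean of $\pa$ on $B_g(y_\al,r)$. After extraction, the sequences $\theta_i(y_\al)$ and $1$ fall into classes of comparable sequences, with representatives $\sigma_1\ll\dots\ll\sigma_J=1$. If $J=1$, then $y_\al$ stays away from the concentration points, contradicting \eqref{absurd}. So $J\ge2$. At the scale $\sigma_1$ we have $0\notin\Sigma$. It follows that, if $R_\al\to\infty$ slowly enough, then up to errors $o(1)$
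\begin{equation}\label{links}
\pa(y_\al)=\bar\phi(\sigma_1),\qquad\bar\phi(R_\al^{\pm1}\sigma_j)=\bar\phi(\sigma_j)\ \ (j<J),\qquad\bar\phi(R_\al^{-1})=\phi(y_\al).
\end{equation}

\textbf{Step 3: $\bar\phi$ does not drift between two scales.} Let $\sigma=\sigma_j$ and $\sigma'=\sigma_{j+1}$. Let $W'$ be the sum of the $B_i$ with $\theta_i(y_\al)\lesssim\sigma$, and let $W''=W-W'$. Split $\nu=\nu'+\nu''$ with $\nu'\asymp(W')^p$ and $\nu''\asymp(W'')^p$. Consider points $x_\al$ such that $r=d_g(x_\al,y_\al)$ satisfies $\sigma\ll r\ll\sigma'$.

In $B_g(y_\al,\sqrt{\sigma r})$ we have $\Gamma_\al(x_\al,\cdot)=(1+o(1))\Gamma_\al(x_\al,y_\al)$ by \eqref{DGN}. The part of $\nu'$ outside this ball has mass $o(\int\nu')$. By \eqref{tail}, its Riesz potential at $x_\al$ is $o(W'(x_\al))=o(r^{2-n}\int\nu')$. Hence
\[
\Gamma_\al(\pa\nu')(x_\al)=(1+o(1))\,\Gamma_\al(x_\al,y_\al)\int_M\pa\nu'\,dv_g .
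\]
Outside $B_g(y_\al,\sqrt{r\sigma'})$ we have $\Gamma_\al(x_\al,\cdot)=(1+o(1))\Gamma_\al(y_\al,\cdot)$. Inside this ball $\nu''\lesssim(\sigma')^{-2}W''(y_\al)$, so this part of $\nu''$ has Riesz potential $O(r/\sigma')W''(y_\al)$. Since $I\nu''\asymp W''$ by \eqref{IW},
\[
\Gamma_\al(\pa\nu'')(x_\al)=(1+o(1))\,\Gamma_\al(\pa\nu'')(y_\al).
\]
At the scale $r$ we have $\Sigma=\{0\}$. Step 2, \eqref{GGamma} and Lemma \ref{green}(i) now give
\[
G_\al\nu(x_\al)=(1+o(1))\Big(\frac{\beta r^{2-n}}{\bar\phi(r)}+\gamma\bar\phi(r)\Big),
\]
where $\beta=c_n\int\pa\nu'$ and $\gamma=\Gamma_\al(\pa\nu'')(y_\al)$ do not depend on $r$. The same computation for $G$ gives $G\nu(x_\al)=(1+o(1))(\beta_*r^{2-n}+\gamma_*)$, where $\beta_*\asymp\beta$ and $\gamma_*\asymp\gamma$ do not depend on $r$.

We may assume that $\beta/\beta_*\to c'$ and $\gamma/\gamma_*\to c''$, with $c''=1$ if $W''\equiv0$. Suppose that $\bar\phi(r)\to c$ and $\beta_*r^{2-n}/(\beta_*r^{2-n}+\gamma_*)\to\vartheta$. Then \eqref{same} gives
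\[
\vartheta\,c'/c+(1-\vartheta)\,c''c=1 .
\]
Thus $c=c'$ if $\vartheta=1$, and $c=1/c''$ if $\vartheta=0$. If $0<\vartheta<1$, replacing $r$ by $2r$ changes $\vartheta$ but not $c$, so $c=c'=1/c''$. Finally, if two sequences of radii give $\vartheta=0$ and $\vartheta=1$, an intermediate one gives $\vartheta=\frac12$, and then $c'=1/c''$. So any two sequences of radii give the same $c$. In particular
\[
\bar\phi(R_\al\sigma_j)-\bar\phi(\sigma_{j+1}/R_\al)\to0 .
\]
With \eqref{links} this gives $\pa(y_\al)-\phi(y_\al)\to0$, which contradicts \eqref{absurd}. \qed

\section{Linear analysis in the necks}\label{sec:linear}

For a function $\psi$ defined on $\Omega=\{a/2\le|x|\le2b\}\subset\R^n$, and for $a\le r\le b$, we write
\[
\mathcal A(r)=\{r/2\le|x|\le2r\},\qquad m(r)=\sup_{\mathcal A(r)}|\psi| .
\]

\begin{lemma}\label{three}
For each $\gamma\in\R\setminus\mathbb Z$ there are $\delta_\gamma>0$ and $C_\gamma\ge1$ with the following property. Let $\psi\in C^0(\Omega)$ be a weak solution of $-\partial_i(a^{ij}\partial_j\psi)=q\psi$, where $|a^{ij}-\delta^{ij}|+|x|^2|q|\le\delta_\gamma$. Let $\mathcal M(r)=r^{-\gamma}m(r)$. Then
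\begin{equation}\label{qmax}
\mathcal M(r)\le C_\gamma\big(\mathcal M(a)+\mathcal M(b)\big)\quad\text{for }a\le r\le b .
\end{equation}
Moreover, suppose that $\mathcal M(r_1)\ge2C_\gamma\mathcal M(r_0)$ for some $r_0,r_1\in[a,b]$.
\begin{itemize}
\item If $r_0<r_1$, then $\mathcal M(r)\le2C_\gamma\mathcal M(r')$ for $r_1\le r\le r'\le b$.
\item If $r_1<r_0$, then $\mathcal M(r')\le2C_\gamma\mathcal M(r)$ for $a\le r\le r'\le r_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that \eqref{qmax} fails along a sequence with $\delta_\gamma\to0$ and $C_\gamma\to\infty$. After dilation and normalisation, $|x|^{-\gamma}|\psi|$ attains its maximum $1$ on the unit sphere, and $\mathcal M(a)+\mathcal M(b)\to0$. In particular $2a<1<b/2$. Along a subsequence $a\to a_\infty$, $b\to b_\infty$, and $\psi$ converges locally uniformly in $\{a_\infty/2<|x|<2b_\infty\}$ to a non-zero harmonic function bounded by $|x|^\gamma$. If $a_\infty>0$ or $b_\infty<\infty$, this function vanishes on an open set, which is absurd. Otherwise its expansion in spherical harmonics shows that it is zero, because $\gamma\notin\mathbb Z$. This proves \eqref{qmax}.

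If $r_0<r_1$, apply \eqref{qmax} on $[r_0,r']$. At $r_1$ it gives $\mathcal M(r_0)\le\mathcal M(r')$, and at $r$ it then gives the claim. The other case is symmetric.
\end{proof}

For a homogeneous function, $\|\cdot\|$ denotes the supremum norm on the unit sphere.

\begin{lemma}\label{laurent}
Let $\tau\in(0,1)$, $D\ge1$, $b=2^Ja$ and $\psi\in W^{2,s}(\Omega)$. Put $r_j=2^ja$, $m_j=m(r_j)$ and $\ve_j=(a/r_j)^\tau+(r_j/b)^\tau$. Assume that the $m_j$ are positive, that $D^{-1}\le m_{j+1}/m_j\le D$ for $0\le j<J$, and that
\[
r_j^{2-\frac ns}\|\Delta_\xi\psi\|_{L^s(\mathcal A(r_j))}\le D\ve_jm_j\quad\text{for }0<j<J .
\]
Then there is a Laurent polynomial $P=\sum_{|\ell|\le N}P_\ell$ such that, for $j_0\le j\le J-j_0$,
\[
\sup_{\mathcal A(r_j)}|\psi-P|\lesssim\ve_jm_j,\qquad m_j\asymp\sum_\ell\|P_\ell\|r_j^\ell .
\]
Here $N$, $j_0$ and the implicit constants depend only on $n,s,\tau$ and $D$.
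\end{lemma}

\begin{proof}
\textbf{Step 1: slowly varying coefficients.} Let $\chi_0$ be a cut-off function equal to $1$ on $\{r_2\le|x|\le r_{J-2}\}$ and supported in $\{r_1\le|x|\le r_{J-1}\}$. Then $\chi_0\psi=\sum_i\psi_i$, where $\psi_i$ is the Newtonian potential of the restriction of $\Delta_\xi(\chi_0\psi)$ to $\{r_i\le|x|<r_{i+1}\}$. H\"older's inequality gives $\|\psi_i\|_{L^\infty}\lesssim\ve_im_i$. For $i=1$ and $i=J-2$ we also use here interior elliptic estimates and the fact that $\ve_i\gtrsim1$.

The function $\psi_i$ expands into homogeneous harmonic functions $Y_{i,\ell}$, with $\ell\ge0$ in $\{|x|<r_i\}$ and with $\ell<0$ in $\{|x|>r_{i+1}\}$. They satisfy $\|Y_{i,\ell}\|\le C_\ell\,\ve_im_ir_i^{-\ell}$. Fix $N$ with $2^N\ge4D$, and define
\[
P^j=\sum_{i<j}\ \sum_{-N\le\ell<0}Y_{i,\ell}+\sum_{i\ge j}\ \sum_{0\le\ell\le N}Y_{i,\ell}.
\]
On $\mathcal A(r_j)$, the error made by truncating $\psi_i$ in this way is $O(2^{-N|i-j|}\ve_im_i)$. Also $\ve_im_i\le(2D)^{|i-j|}\ve_jm_j$. So for $3\le j\le J-3$,
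\begin{equation}\label{slow}
\sup_{\mathcal A(r_j)}|\psi-P^j|\lesssim\ve_jm_j,\qquad\|P_\ell^{j+1}-P_\ell^j\|\lesssim\ve_jm_jr_j^{-\ell}.
\end{equation}
From now on all indices lie in $[j_0,J-j_0]$. The sum $\bar\ve$ of the $\ve_j$ over this range is $O(2^{-\tau j_0})$, and the constants below do not depend on $j_0$ once it is large. Since norms on a finite-dimensional space are equivalent, \eqref{slow} gives
\begin{equation}\label{mj}
m_j\asymp\sum_\ell\|P^j_\ell\|r_j^\ell .
\end{equation}

\textbf{Step 2: a maximum principle for integer exponents.} We claim that
\begin{equation}\label{qconv}
m_jr_j^{-\ell}\lesssim m_{j'}r_{j'}^{-\ell}+m_{j''}r_{j''}^{-\ell}\quad\text{for }|\ell|\le N,\ j'\le j\le j'' .
\end{equation}
Let $X$ be the maximum of $m_ir_i^{-\ell}$ over $[j',j'']$. For a degree $e\le\ell$ we sum the second inequality of \eqref{slow} over $j'\le i<j$. For $e>\ell$ we sum it over $j\le i<j''$. In both cases $r_j^{e-\ell}\le r_i^{e-\ell}$, so
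\[
\|P^j_e\|r_j^{e-\ell}\lesssim m_{j'}r_{j'}^{-\ell}+m_{j''}r_{j''}^{-\ell}+\bar\ve X .
\]
By \eqref{mj} the same bound holds for $X$. The last term is absorbed if $j_0$ is large, and \eqref{qconv} follows.

\textbf{Step 3: freezing the coefficients.} Let $j(\ell)$ minimise $m_jr_j^{-\ell}$. By \eqref{qconv}, $m_ir_i^{-\ell}\lesssim m_jr_j^{-\ell}$ for all $i$ between $j$ and $j(\ell)$. So \eqref{slow} gives $\|P_\ell^j-P_\ell^{j(\ell)}\|r_j^\ell\lesssim\bar\ve m_j$, and \eqref{mj} becomes
\[
m_j\asymp\sum_e\|P_e^{j(e)}\|r_j^e .
\]
Hence $j\mapsto\ve_jm_jr_j^{-\ell}$ is comparable to a sum of non-negative geometric sequences with ratios $2^{e-\ell\pm\tau}\ne1$. Its sum over any interval is therefore bounded by a constant times the sum of its two end values. Now let $i(\ell)$ minimise this sequence, and set $P_\ell=P_\ell^{i(\ell)}$. Summing \eqref{slow} between $j$ and $i(\ell)$ gives $\|P^j_\ell-P_\ell\|r_j^\ell\lesssim\ve_jm_j$. Together with \eqref{slow} and \eqref{mj}, this proves the lemma.
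\end{proof}

\section{Bubble-tree analysis and proof of Theorem \ref{thC}}\label{sec:tree}

Unless otherwise stated, we only assume \eqref{R} and \eqref{struwe}, with $k\ge1$. We pass to subsequences freely. We use strong unique continuation \cite{JK,KT}: on a connected open set, a solution of $\Delta_g\psi=q\psi$ with $q\in L^s_{loc}$ that vanishes to infinite order at a point is zero.

\subsection{The tree}

Consider the finite family of sequences of pairs (centre, radius) formed by
\[
(x_i,\mu_i),\qquad\big(x_j,\ \mu_j+\theta_i(x_j)\big)\ \ (i\ne j),\qquad o=(x_1,1).
\]
Write $(y,\rho)\preceq(y',\rho')$ if $\rho+d_g(y,y')\lesssim\rho'$. We may assume that the ratio of the two sides tends to infinity otherwise. The \emph{vertices} are the equivalence classes of this preorder, and we choose a representative $(y_v,\rho_v)$ of each. By \eqref{structure}, the pairs $(x_i,\mu_i)$ and $o$ lie in different classes. We use them as representatives, and call these vertices $i$ and $o$. The remaining vertices are the \emph{ghosts}.

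Two vertices lying above a third one are comparable, so the vertices form a tree with root $o$. The parent $v'$ of $v\ne o$ satisfies $\rho_v=o(\rho_{v'})$, and
\begin{equation}\label{gap}
\theta_i(y_v)\lesssim\rho_v\ \text{ if }i\preceq v,\qquad\theta_i(y_v)\gtrsim\rho_{v'}\ \text{ otherwise.}
\end{equation}
Indeed, $y_v=x_j$ for some $j\preceq v$. If $i\not\preceq v$, the pair $(x_j,\mu_j+\theta_i(x_j))$ lies strictly above $v$, hence above $v'$.

For $v\ne o$ let $X_v=\R^n$ and $\pi_v=\exp_{y_v}(\rho_v\cdot)$. Let $X_o=M$ and $\pi_o=\mathrm{id}$. A child $c$ of $v$ is attached at the point $z_c=\lim\pi_v^{-1}(y_c)\in X_v$. By \eqref{gap}, distinct children of $v$ are attached at distinct points. We denote the set of these points by $\Sigma_v$.

Let $(x_\al)_\al$ be a sequence in $M$. After extraction, consider
\begin{equation}\label{path}
\{o\}\cup\{e\ne o:\ d_g(x_\al,y_e)=o(\rho_{e'})\}.
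\end{equation}
This set contains the ancestors of its elements, and at most one child of each vertex. So it is the path from some vertex $v$ to the root, and there are two cases.
\begin{itemize}
\item $\pi_v^{-1}(x_\al)$ converges to a point of $X_v\setminus\Sigma_v$. We say that $x_\al$ is \emph{in the body of $v$}.
\item $v\ne o$ and $\rho_v\ll d_g(x_\al,y_v)\ll\rho_{v'}$. We say that $x_\al$ is \emph{in the neck of $v$}.
\end{itemize}

By \eqref{gap}, $\rho_v^\kappa B_i\circ\pi_v\to0$ locally uniformly in $X_v\setminus\Sigma_v$ unless $v=i$. Theorem \ref{thA} therefore shows that, in the same sense,
\begin{equation}\label{bodies}
\rho_v^\kappa\,\ua\circ\pi_v\to V_i\ \text{ if }v=i,\qquad\to u_0\ \text{ if }v=o,\qquad\to0\ \text{ if $v$ is a ghost.}
\end{equation}
It also shows that, for $R$ large and $R\rho_v\le r=d_g(x,y_v)\le\rho_{v'}/R$,
\begin{equation}\label{necks}
r^2\big(1+|\ua(x)|^{p-1}\big)\lesssim(\rho_v/r)^2+(r/\rho_{v'})^2 .
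\end{equation}
By \eqref{conj}, $\psi_\al=\ua/\pa$ solves
\begin{equation}\label{eqpsi}
-\dv_g(\pa^2\nabla\psi_\al)=\big(\pa^2(|\ua|^{p-1}+A)-\pa\big)\psi_\al .
\end{equation}
Divide this equation by $\pa(y_v)^2$ and write it in normal coordinates at $y_v$. By \eqref{R} and \eqref{necks}, for each $\gamma\notin\mathbb Z$ Lemma \ref{three} applies on $[R\rho_v,\rho_{v'}/R]$ if $R$ and then $\al$ are large. We let $m_v(r)$ be the supremum of $|\psi_\al\circ\exp_{y_v}|$ on $\mathcal A(r)$. It is comparable to the same quantity for $\ua$.

\subsection{Unique continuation along the tree}

We call $\Phi_v$ a \emph{profile} of $v$ if $\Phi_v\not\equiv0$ and there are numbers $\Lambda_v=\Lambda_{v,\al}>0$ such that $\Lambda_v^{-1}\ua\circ\pi_v\to\Phi_v$ locally uniformly in $X_v\setminus\Sigma_v$. By \eqref{bodies}, the vertex $i$ has the profile $V_i$, and the root has the profile $u_0$ if $u_0\not\equiv0$.

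We call the other vertices \emph{linear}. At a linear vertex, any locally bounded sequence $\Lambda_v^{-1}\ua\circ\pi_v$ has a locally uniformly convergent subsequence, by \eqref{eqpsi} and the De Giorgi--Nash estimate. By \eqref{bodies}, the limit is harmonic if $v$ is a ghost, and solves $(\Delta_g+h)\Phi=0$ if $v=o$.

\begin{prop}\label{profiles}
Up to a subsequence, every vertex has a profile, of the form given in Theorem \ref{thC}\textup{(ii)}. Moreover there are $\gamma,R>0$ such that, for $v\ne o$ and $R\rho_v\le r\le r'\le\rho_{v'}/R$,
\[
(L_v)\quad m_v(r)\lesssim(r'/r)^\gamma m_v(r'),\qquad\qquad(U_v)\quad m_v(r')\lesssim(r'/r)^\gamma m_v(r).
\]
\end{prop}

\begin{proof}
We say that $(L_v)$ or $(U_v)$ holds if it does so for some $\gamma$ and $R$.

\textbf{Step 1.} \emph{If $v$ has a profile, then $(U_c)$ holds for each child $c$ of $v$, and $(L_v)$ holds if $v\ne o$.}

Suppose that $\Phi_v$ vanishes to infinite order at $z_c$. Then the singularity is removable, and unique continuation gives $\Phi_v\equiv0$, which is excluded. So there is a non-integer $\gamma>0$ such that $\operatorname{dist}(\cdot,z_c)^{-\gamma}\Phi_v$ is unbounded near $z_c$. Let $\mathcal M(r)=r^{-\gamma}m_c(r)$, and fix $R_0$ so large that Lemma \ref{three} applies on $[R_0\rho_c,\rho_v/R_0]$. By the convergence to $\Phi_v$, there is $R_1>R_0$ such that $\mathcal M(\rho_v/R_1)\ge2C_\gamma\mathcal M(\rho_v/R_0)$ for large $\al$. Lemma \ref{three} now gives $(U_c)$.

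If $v\ne o$, a Kelvin transform shows in the same way that $|z|^\gamma\Phi_v$ is unbounded at infinity for some non-integer $\gamma>0$. Lemma \ref{three}, with exponent $-\gamma$ and radii $R_0\rho_v<R_1\rho_v$, gives $(L_v)$.

\textbf{Step 2.} \emph{Let $v$ be a linear vertex whose children all satisfy $(L_c)$. If $v=o$, then $v$ has a profile. If $v$ is a ghost, then $(L_v)$ holds, and $v$ has a profile provided $(U_v)$ holds.}

Take $R$ admissible in all the $(L_c)$, and so large that the balls $B(z_c,4/R)$ are disjoint. Let $Q$ be $M$ if $v=o$, and $\{|z|\le2R_0\}$ with $R_0$ large otherwise. Set
\[
\Lambda_v=\sup\Big\{|\ua\circ\pi_v(z)|:\ z\in Q\setminus\bigcup_cB\big(z_c,\tfrac1{4R}\big)\Big\}.
\]
This number is positive by unique continuation. We have $m_c(\rho_v/R)\lesssim\Lambda_v$, so by $(L_c)$ the sequence $\Lambda_v^{-1}\ua\circ\pi_v$ is bounded on compact subsets of $Q\setminus\Sigma_v$. If $v=o$, its limit is a profile. If $v$ is a ghost, one of the following holds.
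\begin{enumerate}
\item[(a)] The ratio $m_v(R_1\rho_v)/\Lambda_v$ is bounded for each $R_1>R_0$. Then $v$ has a profile, and $(L_v)$ follows from Step 1.
\item[(b)] For some $R_1>R_0$ this ratio tends to infinity along a subsequence. Since $m_v(R_0\rho_v)\lesssim\Lambda_v$, Lemma \ref{three} with exponent $-\frac12$ gives $(L_v)$.
\end{enumerate}
If $(U_v)$ holds, we choose $R_0$ admissible in it, and (b) cannot occur.

\textbf{Step 3: induction.} The leaves of the tree are bubbles. Going from the leaves to the root, Steps 1 and 2 give $(L_v)$ for all $v\ne o$, and then a profile for the root. Going back from the root to the leaves, they give $(U_v)$ and a profile for each $v\ne o$. By $(L_c)$ the poles of a profile have finite order, and by $(U_v)$ a ghost profile has polynomial growth. Subtracting from a ghost profile its singular parts therefore leaves a harmonic polynomial.
\end{proof}

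\begin{prop}\label{harnack}
Along the subsequence of Proposition \ref{profiles}, for each $\eta\in(0,\frac12]$ and uniformly in $x\in M$,
\begin{equation}\label{eqharnack}
\sup_{B_g(x,\theta_\al(x)/2)}|\ua|\lesssim\sup_{B_g(x,\eta\theta_\al(x))}|\ua| .
\end{equation}
\end{prop}

\begin{proof}
It suffices to show that each sequence $(x_\al)_\al$ has a subsequence along which, for every fixed $\eta\in(0,\frac12]$,
\begin{equation}\label{size}
\sup_{B_g(x_\al,\eta\theta_\al(x_\al))}|\ua|\asymp
\begin{cases}\Lambda_v&\text{if $x_\al$ is in the body of $v$,}\\ m_v(d_g(x_\al,y_v))&\text{if $x_\al$ is in the neck of $v$.}\end{cases}
\end{equation}
In a body, $\rho_v^{-1}\theta_\al\circ\pi_v$ converges to a $1$-Lipschitz function whose zero set is $\Sigma_v$. So the rescaled balls converge to a closed ball of positive radius contained in $X_v\setminus\Sigma_v$. The profile $\Phi_v$ does not vanish identically on this ball, by unique continuation.

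In a neck, let $r=d_g(x_\al,y_v)$. Then $\theta_\al(x_\al)/r\to1$ by \eqref{gap}. By $(L_v)$, $(U_v)$, \eqref{necks} and \eqref{eqpsi}, a subsequence of $\ua(\exp_{y_v}(r\cdot))/m_v(r)$ converges locally uniformly in $\R^n\setminus\{0\}$ to a non-zero harmonic function. We conclude as before.
\end{proof}

\subsection{Proof of Theorem \ref{thC}}

Assume now that $h_\al\rightharpoonup h$ in $L^s(M)$. Then \eqref{R} holds by Lemma \ref{suff}, and Proposition \ref{profiles} gives (ii).

\medskip
\textbf{Step 1: expansion in a neck.} Fix $v\ne o$ and use normal coordinates at $y_v$. There
\[
\Delta_\xi\ua=(|\ua|^{p-1}-h_\al)\ua+O\big(|x|^2|\nabla^2\ua|+|x||\nabla\ua|\big).
\]
For $R\rho_v\le r\le\rho_{v'}/R$, we have $m_v(2^{\pm1}r)\asymp m_v(r)$ if $R$ is large. The $W^{2,s}$ estimates and \eqref{necks} then give
\[
r^{2-\frac ns}\|\Delta_\xi\ua\|_{L^s(\mathcal A(r))}\lesssim\Big(\frac{\rho_v^2}{r^2}+\frac{r^2}{\rho_{v'}^2}+r^\tau\Big)m_v(r)\lesssim\ve(r)m_v(r),
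\]
where $\ve(r)=(\rho_v/r)^\tau+(r/\rho_{v'})^\tau$. So Lemma \ref{laurent} applies with $a\asymp\rho_v$ and $b\asymp\rho_{v'}$. After increasing $R$, it provides Laurent polynomials $P=P_{v,\al}$ of bounded degrees such that, for $R\rho_v\le r=|x|\le\rho_{v'}/R$,
\begin{equation}\label{expansion}
|\ua(x)-P(x)|\lesssim\ve(r)\omega_v(r),\qquad m_v(r)\asymp\omega_v(r):=\sum_\ell\|P_\ell\|r^\ell .
\end{equation}
Since the profiles do not vanish on any annulus, $\omega_v(\rho_v)\asymp\Lambda_v$ and $\omega_v(\rho_{v'})\asymp\Lambda_{v'}$. We may therefore assume that $\rho_v^\ell P_\ell/\Lambda_v$ and $\rho_{v'}^\ell P_\ell/\Lambda_{v'}$ converge for each $\ell$. Let $\ell^-$ be the largest degree for which the first limit is non-zero, and $\ell^+$ the smallest for which the second one is. For $\rho_v\le r\le\rho_{v'}$,
\[
\|P_\ell\|r^\ell\lesssim\frac{\rho_v}r\|P_{\ell^-}\|r^{\ell^-}\ \text{ if }\ell<\ell^-,\qquad\|P_\ell\|r^\ell\lesssim\frac r{\rho_{v'}}\|P_{\ell^+}\|r^{\ell^+}\ \text{ if }\ell>\ell^+ .
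\]
The first inequality at $r=\rho_{v'}$ shows that $\ell^-\le\ell^+$. Together they show that \eqref{expansion} still holds after we discard the degrees outside $[\ell^-,\ell^+]$, which we now do.

Passing to the limit in \eqref{expansion} at the scale $\rho_v$ gives $\Phi_v(z)=Y(z)+O(|z|^{\ell^--\tau})$ at infinity, with $Y\not\equiv0$ homogeneous of degree $\ell^-$. So $\ell^-$ is the order of $\Phi_v$ at infinity. Likewise $\ell^+$ is the order of $\Phi_{v'}$ at $z_v$.

\medskip
\textbf{Step 2: the weight.} As a function of $\log r$, the quantity $\log\max_\ell\|P_\ell\|r^\ell$ is convex and piecewise affine, with integer slopes going from $\ell^-$ to $\ell^+$. Let $t_{v,j}$, $1\le j\le\ell^+-\ell^-$, be the radii at which the slope jumps, repeated according to the size of the jump. By the definition of $\ell^\pm$ we have $\rho_v\ll t_{v,j}\ll\rho_{v'}$, and
\[
\omega_v(r)\asymp\|P_{\ell^+}\|\,r^{\ell^-}\prod_j(t_{v,j}+r).
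\]
We define
\[
w_v(r)=\frac{(\rho_v+r)^{\ell^-}}{(\rho_{v'}+r)^{\ell^+}}\prod_j(t_{v,j}+r),\qquad w_\al(x)=\Lambda_o\prod_{v\ne o}w_v\big(d_g(x,y_v)\big).
\]
This is of the form \eqref{weight}. Since $\|P_{\ell^+}\|\rho_{v'}^{\ell^+}\asymp\Lambda_{v'}$,
\[
w_v(r)\asymp\begin{cases}\Lambda_v/\Lambda_{v'}&\text{if }r\lesssim\rho_v,\\ \omega_v(r)/\Lambda_{v'}&\text{if }\rho_v\le r\le\rho_{v'},\\ 1&\text{if }r\gtrsim\rho_{v'} .\end{cases}
\]
Let $(x_\al)_\al$ be a sequence of points. In $w_\al(x_\al)$, the factors off the path \eqref{path} are comparable to $1$, and those on the path telescope. Hence $w_\al(x_\al)\asymp\Lambda_v$ in the body of $v$, and $w_\al(x_\al)\asymp\omega_v(d_g(x_\al,y_v))$ in its neck. Comparing with \eqref{size} and \eqref{expansion} proves (i). The same telescoping gives $w_\al\asymp\omega_v(r)$ on the whole range $R\rho_v\le r\le\rho_{v'}/R$, so \eqref{expansion} proves (iii).

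Finally, let $R_\al\to\infty$. Define $U_\al=P_{v,\al}\circ\exp_{y_v}^{-1}$ on each annulus $\{R_\al\rho_v<d_g(\cdot,y_v)<\rho_{v'}/R_\al\}$. On the component of the complement of these annuli that corresponds to $v$, define $U_\al=\Lambda_v\Phi_v\circ\pi_v^{-1}$. Then $\ua-U_\al=O(R_\al^{-\tau}w_\al)$ on the annuli by (iii). By (ii), $\ua-U_\al=o(w_\al)$ elsewhere if $R_\al$ grows slowly enough. \qed

\subsection{Proof of Corollary \ref{nodal}}

We use the following local result, which combines the doubling estimates of Garofalo and Lin \cite{GL} with the nodal estimate of Hardt and Simon \cite{HS}. Let $\psi$ solve $\Delta_{\hat g}\psi=q\psi$ in the unit ball. Suppose that $D$ bounds $|q|$ and the ellipticity and Lipschitz constants of $\hat g$, and that $0<\sup_{B(0,1)}|\psi|\le D\sup_{B(0,1/4)}|\psi|$. Then $\psi$ vanishes at $0$ to order at most $C(n,D)$, and $\mathcal H^{n-1}(\{\psi=0\}\cap B(0,r))\le C(n,D)r^{n-1}$ for $r\le\frac14$.

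It suffices to prove that every sequence $(h_\al,\ua)$ satisfying the hypotheses has a subsequence along which the bounds hold uniformly. We may assume that $h_\al\rightharpoonup h$ in $L^s(M)$ and that \eqref{struwe} holds. If $k\ge1$ we have \eqref{eqharnack}. If $k=0$ we put $\theta_\al\equiv1$. Then $\ua$ is uniformly bounded, a subsequence of $\ua/\|\ua\|_{L^\infty}$ converges uniformly to a non-zero solution of a linear equation, and \eqref{eqharnack} follows from unique continuation.

In both cases $\theta_\al^2(|h_\al|+|\ua|^{p-1})\lesssim1$ by Proposition \ref{upper}. So for a small $c>0$ the local result applies to each ball $B_g(x,4c\theta_\al(x))$, rescaled to unit size, with a uniform $D$. This bounds the vanishing order, and proves the nodal estimate for $r\le c\theta_\al(x)$.

If $c\theta_\al(x)<r\le\operatorname{diam}M$, then $\theta_\al\lesssim r$ on $B_g(x,r)$. By Vitali's lemma, we can cover this ball by balls $B_g(y_j,c\theta_\al(y_j))$ centred in it, such that the concentric balls of one fifth the radius are disjoint. Then
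\[
\mathcal H^{n-1}\big(\{\ua=0\}\cap B_g(x,r)\big)\lesssim\sum_j\theta_\al(y_j)^{n-1}\lesssim\int_{B_g(x,Cr)}\theta_\al^{-1}dv_g\lesssim r^{n-1}.
\]
When $k\ge1$, the last step uses $\theta_\al^{-1}\le\sum_id_g(x_{i,\al},\cdot)^{-1}$. \qed

\begin{remark}\label{example}
The weight $w_\al$ is not determined by the Struwe decomposition, and $B_{i,\al}$ cannot simply be replaced in \eqref{C0} by the true decay rate of $V_i$. Let $Q$ be a sign-changing finite-energy solution of the Yamabe equation in $\R^n$ (see \cite{Ding}). By Hopf's lemma we may assume, after a translation, that $Q(0)=0$ and $\nabla Q(0)\ne0$. Given any $\mu_\al\ll t_\al\ll1$, choose $a_\al\to0$ with $Q(a_\al)=\mu_\al/t_\al$. The functions
\[
\mu_\al^\kappa|x|^{2-n}Q\big(a_\al+\mu_\al x/|x|^2\big)
\]
lift by stereographic projection to solutions $\ua$ of \eqref{eq} on the round sphere, with $h_\al=\frac{n(n-2)}4$. Here $u_0\equiv0$, $k=1$, and $V_1$ is the Kelvin transform of $Q$, which decays like $|x|^{1-n}$. With $d=d_g(x_{1,\al},\cdot)$, a Taylor expansion of $Q$ gives
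\[
w_\al\asymp\mu_\al^{n/2}\,t_\al^{-1}(t_\al+d)(\mu_\al+d)^{1-n}.
\]
In the whole region $d\gg t_\al$ we thus have $|V_{1,\al}|\ll|\ua|\ll B_{1,\al}$.
\end{remark}

\begin{remark}
Convergence of $h_\al$ in $L^{n/2}(M)$ does not suffice in Theorem \ref{thA}. On the round sphere, let $\ua$ be the standard positive solutions for $h=\frac{n(n-2)}4$, concentrating at the south pole. Choose smooth functions $0\le\eta_\al\le1$, supported near the north pole and equal to $1$ at that pole, with $\eta_\al\to0$ in $W^{2,n/2}$. Then $(1+\eta_\al)\ua$ solves \eqref{eq} with potentials converging to $h$ in $L^{n/2}$. It has the same Struwe decompositions as $\ua$, and it violates \eqref{C0} at the north pole.
\end{remark}

\appendix
\section{Technical results}

Fix exponents $\max(\frac n{n-2},p-1)<t_-<2^*<t_+<\infty$. For $0<\mu\le1$ let
\[
N_\mu(\psi)=\mu^{\kappa-n/t_-}\|\psi\|_{L^{t_-}}+\mu^{\kappa-n/t_+}\|\psi\|_{L^{t_+}} .
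\]
For $0\le i\le k$ and every $t>\frac n{n-2}$ we have $\mu_i^{\kappa-n/t}\|B_i\|_{L^t}\lesssim1$. In particular $N_{\mu_i}(B_i)\lesssim1$.

\begin{lemma}\label{kato}
\textup{(i)} $I(|q|B_i)\lesssim\|q\|_KB_i$ for $0\le i\le k$.

\textup{(ii)} $\||\psi|^{p-1}\|_K\lesssim N_\mu(\psi)^{p-1}$, uniformly in $\mu$.

\textup{(iii)} If $|q_\al|\lesssim S^{p-1}$, then $\|q_\al\|_K\lesssim1$. If in addition $q_\al\to0$ in $L^{n/2}(M)$, then $\|q_\al\|_K\to0$.
\end{lemma}

\begin{proof}
Part (i) is trivial for $i=0$. For $i\ge1$, the inequality $\theta_i(x)\le d_g(x,y)+\theta_i(y)$ gives
\[
d_g(x,y)^{2-n}\theta_i(y)^{2-n}\lesssim\theta_i(x)^{2-n}\big(d_g(x,y)^{2-n}+d_g(x_i,y)^{2-n}\big),
\]
and we integrate against $|q(y)|$.

For (ii), let $a_\pm=t_\pm/(p-1)$, so that $1<a_-<\frac n2<a_+$. H\"older's inequality on $B_g(x,\mu)$ and on its complement gives
\[
I|q|(x)\lesssim\mu^{2-n/a_+}\|q\|_{L^{a_+}}+\mu^{2-n/a_-}\|q\|_{L^{a_-}} .
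\]
We take $q=|\psi|^{p-1}$ and use $(p-1)\kappa=2$.

For (iii), let $\psi=|q_\al|^{1/(p-1)}$. Then $\psi\le\sum_{i=0}^k\psi_i$, with $\psi_i=\min(\psi,CB_i)$ and $N_{\mu_i}(\psi_i)\lesssim1$. If $q_\al\to0$ in $L^{n/2}$, then $\psi_i\to0$ in $L^{2^*}$. Interpolation with the bounds on $\|B_i\|_{L^t}$ then gives $N_{\mu_i}(\psi_i)\to0$. Both claims now follow from (ii).
\end{proof}

Let $W=b_\al+\sum_{i=1}^kB_i$ with $b_\al\ge0$ bounded, and let $1\le i\le k$. Parts (i) and (iii) give
\begin{gather}
I(W^p+W)\lesssim W,\qquad I(B_i^p)\asymp B_i,\label{IW}\\
I\big(B_i^p\,\mathbf 1_{M\setminus B_g(x_i,r_\al)}\big)=o(B_i)\quad\text{if }r_\al\gg\mu_i .\label{tail}
\end{gather}
The lower bound in \eqref{IW} is obtained by integrating over $B_g(x_i,\mu_i)$ only.

\begin{lemma}\label{GV}
We have $G_hf(\tilde V_{i,\al})=V_{i,\al}+o(B_i)$.
\end{lemma}

\begin{proof}
We argue along a sequence of points $x_\al$, and let $d=d_g(x_\al,x_i)$. If $d\lesssim\mu_i$, we rescale by $\mu_i$. The claim then follows from \eqref{decay}, from the identity $V_i=c_n|\cdot|^{2-n}*f(V_i)$, and from the fact that $F=1$ on the diagonal.

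If $d\gg\mu_i$, let $r=\sqrt{\mu_id}$. The complement of $B_g(x_i,r)$ contributes $o(B_i(x_\al))$ by \eqref{tail}. In this ball $G_h(x_\al,\cdot)=G_h(x_\al,x_i)+o(d^{2-n})$, since $F$ is uniformly continuous. By \eqref{decay}, the ball therefore contributes $\lambda_i\mu_i^\kappa F(x_i,x_\al)d^{2-n}+o(B_i(x_\al))$. This equals $V_{i,\al}(x_\al)+o(B_i(x_\al))$.
\end{proof}

\end{document}
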